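\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\crn}{\operatorname{cr}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Adjacent edges that cross at most twice]{Crossings of adjacent edges can be removed when no two adjacent edges cross three times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tutte \cite{Tutte} regarded crossings of adjacent edges as trivial, but it is not known whether ignoring them can lower the crossing number of a graph. We show that it cannot for drawings in which every two adjacent edges cross at most twice. From any such drawing in the plane, all crossings of adjacent edges can be removed without increasing the number of other crossings. For an arbitrary drawing, we show that it is enough to count $\lfloor (k-1)/2\rfloor$ crossings for each pair of adjacent edges that cross $k\geq 1$ times, or one third of all crossings of adjacent edges. The problem for unrestricted drawings remains open.
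\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. Two distinct edges are {\em adjacent} if they share an end, and {\em independent} otherwise. A {\em drawing} of a graph represents the vertices by distinct points of the plane and the edges by simple polygonal arcs. No edge passes through a vertex, two edges have finitely many common interior points and cross properly at each of them, and no three edges have a common interior point. For a drawing $D$, let $k_D(e,f)$ be the number of crossings of the edges $e$ and $f$. Let $I(D)$ be the total number of crossings of independent edges, and $A(D)$ the total number of crossings of adjacent edges.

The {\em crossing number} $\crn(G)$ is the minimum of $I(D)+A(D)$ over all drawings $D$ of $G$. The {\em independent crossing number} $\crn_-(G)$ is the minimum of $I(D)$. Tutte \cite{Tutte} set crossings of adjacent edges aside as easy to remove, and Pach and T\'oth \cite{PT} formalized this convention as ``Rule $-$''. Whether $\crn_-(G)=\crn(G)$ for every graph $G$ is a long-standing problem; see \cite{Szekely} and the survey \cite{Schaefer}. The usual way to remove a crossing of adjacent edges is to exchange their initial parts. This lowers $I+A$, but it can raise $I$, because a third edge may be adjacent to only one of the two.

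The Hanani--Tutte theorem \cite{Hanani,Tutte} gives equality when $\crn_-(G)=0$. Results of Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{PSS} give equality when $\crn_-(G)\leq 2$, and the bound $\crn(G)\leq\binom{2\crn_-(G)}{2}$ in general. In the other direction, Fulek, Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{FPSS} showed that ignoring adjacent edges can lower the {\em odd} crossing number. To our knowledge, the problem was open even for drawings in which every two edges cross at most once.

We solve the problem for drawings in which adjacent edges cross at most twice. There is no restriction on the graph, on the total number of crossings, or on how independent edges cross.

\begin{thm}\label{thm:twice}
Let $D$ be a drawing of a graph $G$ in which every two adjacent edges cross at most twice. Then $G$ has a drawing $D'$ with $A(D')=0$ and $I(D')\leq I(D)$. In particular, $\crn(G)\leq I(D)$.
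\end{thm}

We do not settle the problem for all drawings. By Theorem \ref{thm:twice}, if $\crn_-(G)<\crn(G)$, then every drawing that attains $\crn_-(G)$ has two adjacent edges that cross at least three times.

\subsection{Proof outline}
Our redrawing step does not preserve the hypothesis of Theorem \ref{thm:twice}, so we work with a statement about all drawings. For an integer $k\geq 0$, let
\[
\varphi(k)=\max\{0,\lfloor (k-1)/2\rfloor\}.
\]
For a drawing $D$, define
\[
\Phi(D)=I(D)+\sum_{\{e,f\}\text{ adjacent}}\varphi(k_D(e,f)),
\qquad
\Psi(D)=I(D)+\tfrac13A(D).
\]
Our main result is the following.

\begin{thm}\label{thm:main}
For every drawing $D$ of a graph $G$, there is a drawing $D'$ of $G$ with $A(D')=0$ and
\[
I(D')\leq\min\{\Phi(D),\Psi(D)\}.
\]
\end{thm}

The first theorem is a special case.

\begin{proof}[Proof of Theorem \ref{thm:twice}]
Since $\varphi(0)=\varphi(1)=\varphi(2)=0$, we have $\Phi(D)=I(D)$. Apply Theorem \ref{thm:main}.
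\end{proof}

For each edge $e$ we define a drawing $D_e$. In it, $e$ stays where it is, and all the edges adjacent to $e$ that cross $e$ are simultaneously rerouted along $e$. A particular $D_e$ may be much worse than $D$. However, what $f$ loses by following $e$ in $D_e$ is regained when $e$ follows $f$ in $D_f$, and so we consider all choices of $e$ together.

\begin{thm}\label{thm:average}
For every drawing $D$ of a graph $G$,
\[
\sum_{e\in E(G)}\bigl(\Phi(D_e)-\Phi(D)\bigr)\leq 0
\quad\text{and}\quad
\sum_{e\in E(G)}\bigl(\Psi(D_e)-\Psi(D)\bigr)\leq-\tfrac23A(D).
\]
\end{thm}

We split these sums into contributions of pairs and triples of edges, and show that no contribution is positive. The delicate point is that two edges rerouted along $e$ may acquire a new crossing. We pay for it using the fact that two closed curves in the plane cross an even number of times. This parity argument, and the rerouting of one edge along another, are standard tools in work on the Hanani--Tutte theorem; see \cite{Tutte,PSS}.

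Theorem \ref{thm:average} fails if $\Phi$ is replaced by $I$. Let $G$ be the path with edges $f=ca$, $e=ab$ and $g=bd$, and draw $e$ horizontally with $a$ on the left. Let $f$ leave $a$ below $e$, and cross $e$ upwards, downwards and upwards at points $x_1,x_2,x_3$, from left to right. Let $g$ leave $b$ below $e$, pass under $f$, cross $e$ between $x_1$ and $x_2$, and end without meeting $f$. With the definition in Section \ref{sec:reroute}, we get $I(D)=I(D_f)=I(D_g)=0$ and $I(D_e)=1$. Thus our redrawing step alone does not resolve the unrestricted problem.

\subsection{Organization of the paper}
Section \ref{sec:reroute} defines $D_e$ and counts its crossings. Section \ref{sec:parity} studies the crossings between two rerouted edges. Section \ref{sec:triples} bounds the contribution of a triple of edges. Theorems \ref{thm:average} and \ref{thm:main} are proved in Section \ref{sec:final}.

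\section{Rerouting along an edge}\label{sec:reroute}

In this section, we construct the drawings $D_e$. Fix a drawing $D$ of $G$ and write $k=k_D$. We identify each edge with its arc in $D$, and write $f[p,q]$ for the closed subarc of $f$ between $p$ and $q$. If $X$ and $Y$ are subarcs of two distinct edges, then $X\cdot Y$ denotes the number of crossings that lie on both.

Two adjacent edges $e,f$ form a {\em lens} if they cross exactly twice and the two crossings have opposite directions. That is, $f$ passes once from the left of $e$ to its right, and once from the right to the left. This condition is symmetric in $e$ and $f$.

For distinct edges $e,f$ we define two arcs $f_e\subseteq f$ and $e^f\subseteq e$. In $D_e$, the edge $f$ will give up $f_e$ and follow $e^f$ instead.
\begin{itemize}
\item If $e,f$ are independent or do not cross, then $f_e=e^f=\emptyset$.
\item If $e,f$ form a lens with crossings $p,q$, then $f_e=f[p,q]$ and $e^f=e[p,q]$.
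\item Otherwise, let $a$ be the common end of $e$ and $f$, and let $x$ be the last crossing with $e$ when $f$ is traversed from $a$. Then $f_e=f[a,x]$ and $e^f=e[a,x]$.
\end{itemize}

\begin{lem}\label{lem:arcs}
Let $e,f$ be adjacent edges that cross. Then $f_e$ contains every crossing of $e$ and $f$, the arcs $f_e$ and $e^f$ have the same ends, and $e^f\subseteq e_f$.
\end{lem}
\begin{proof}
The first two statements are immediate from the definition. For a lens, $e^f=e_f$. Otherwise, $e_f$ is a subarc of $e$ that contains $a$ and all crossings of $e$ and $f$, and so it contains $e[a,x]=e^f$.
\end{proof}

Now fix an edge $e$. Choose a thin closed disc $U$ that contains $e$ and has the ends of $e$ on its boundary. We choose it so that $U$ contains no other vertex, and the other edges meet $U$ only in the ends of $e$ and in pairwise disjoint short arcs, one through each crossing on $e$. We call these short arcs {\em rungs}. We give $U$ coordinates in which
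\[
U=\{(s,t):0\leq s\leq 1,\ |t|\leq s(1-s)\},
\]
the edge $e$ is the segment $t=0$, and every rung is a vertical segment with both ends on the boundary. In these coordinates $U$ is strictly convex.

Let $f$ be adjacent to $e$ and cross $e$. Let $\bar f_e$ be the union of $f_e$ and all the rungs of $f$. By Lemma \ref{lem:arcs}, this is a subarc of $f$ that extends $f_e$ slightly, and its ends lie on the boundary of $U$. If $e,f$ form a lens, these two ends are on the same side of $e$. Otherwise one of them is an end of $e$. The {\em chord} of $f$ is the straight segment in $U$ between the ends of $\bar f_e$. Its interior is disjoint from $e$, and its vertical projection to $e$ is $e^f$.

The drawing $D_e$ is obtained from $D$ by replacing $\bar f_e$ with the chord of $f$, for all such $f$ simultaneously. The new edges are simple arcs, since no rung of a rerouted edge remains. A small perturbation makes them polygonal and removes triple points, without changing how often any two edges cross.

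For distinct edges $f,g$ adjacent to $e$, let $\varepsilon_e(f,g)=1$ if both have chords and the chords cross, and let $\varepsilon_e(f,g)=0$ otherwise. For any two distinct edges $f,g$, let
\[
\delta_e(f,g)=k_{D_e}(f,g)-k(f,g).
\]

\begin{lem}\label{lem:count}
Let $e,f,g$ be distinct edges.
\begin{enumerate}
\item[(i)] If $f$ is adjacent to $e$, then $k_{D_e}(e,f)=0$. Otherwise $\delta_e(e,f)=0$.
\item[(ii)] If neither $f$ nor $g$ is adjacent to $e$, then $\delta_e(f,g)=0$.
\item[(iii)] If $f$ is adjacent to $e$ and $g$ is not, then $\delta_e(f,g)=e^f\cdot g-f_e\cdot g$.
\item[(iv)] If both $f$ and $g$ are adjacent to $e$, then
\[
\delta_e(f,g)=\varepsilon_e(f,g)-\bigl(f_e\cdot g+g_e\cdot f-f_e\cdot g_e\bigr).
\]
The expression in parentheses counts the crossings of $f$ and $g$ that lie on $f_e\cup g_e$.
\end{enumerate}
\end{lem}
\begin{proof}
An edge that is not adjacent to $e$ is unchanged. An edge adjacent to $e$ loses all its rungs, and its chord does not cross $e$. This gives (i) and (ii).

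Outside $U$, no crossing is created, and a crossing of $f$ and $g$ disappears exactly when it lies on $f_e\cup g_e$. In (iii), the chord of $f$ crosses once each rung of $g$ that meets $e^f$, and crosses no other rung of $g$. In (iv), neither edge keeps a rung, so only their chords can cross inside $U$.
\end{proof}

\section{Two rerouted edges}\label{sec:parity}

In this section, we show that a crossing of two chords forces crossings in the original drawing. Let $e,f,g$ be distinct edges such that $f$ and $g$ are both adjacent to $e$. Put
\[
\varepsilon=\varepsilon_e(f,g),\qquad \gamma=f_e\cdot g_e,\qquad n_f=e^g\cdot f,\qquad n_g=e^f\cdot g.
\]

\begin{lem}\label{lem:parity}
The following hold.
\begin{enumerate}
\item[(i)] If $\varepsilon=1$, then each of $e^f,e^g$ has exactly one end in the interior of the other. In particular, $n_f\geq1$ and $n_g\geq1$.
\item[(ii)] If $\varepsilon=1$, or if $f$ and $g$ are independent, then $\gamma+n_f+n_g\equiv\varepsilon\pmod 2$.
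\end{enumerate}
\end{lem}
\begin{proof}
Two chords that cross lie on the same side of $e$, and their four ends are distinct and alternate along the boundary of $U$. Hence the ends of $e^f$ and $e^g$ alternate along $e$. The end of $e^f$ in the interior of $e^g$ is not a vertex, so it is a crossing of $e$ and $f$. Thus $n_f\geq1$, and by symmetry $n_g\geq1$. This gives (i).

For (ii), we may assume that both $f$ and $g$ cross $e$, since otherwise all four numbers are zero. Let $C_f$ be the closed curve formed by $\bar f_e$ and the chord of $f$, and define $C_g$ similarly. If $C_f$ and $C_g$ contained a common vertex, then $f$ and $g$ would be adjacent and their chords would share an end, contrary to the hypothesis. So $C_f$ and $C_g$ meet only in proper crossings.

The arcs $\bar f_e$ and $\bar g_e$ cross $\gamma$ times, and the two chords cross $\varepsilon$ times. The arc $\bar f_e$ contains all the rungs of $f$, so it crosses the chord of $g$ exactly $n_f$ times. Likewise, $\bar g_e$ crosses the chord of $f$ exactly $n_g$ times. Two closed curves in the plane cross an even number of times, so $\gamma+\varepsilon+n_f+n_g$ is even.
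\end{proof}

The case $\gamma=0$ needs a further argument. It is here that we use the separate treatment of lenses.

\begin{lem}\label{lem:three}
Suppose that $\varepsilon=1$ and $\gamma=0$. Then, possibly after exchanging $f$ and $g$, we have $k(e,f)\geq3$ and $e_g\cdot f\geq2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:parity}, $n_f$ and $n_g$ are positive and their sum is odd. By symmetry, assume that $n_f$ is even and $n_g$ is odd. Lemma \ref{lem:arcs} gives $e_g\cdot f\geq n_f\geq2$. If $k(e,f)\geq3$ we are done. So assume that $e$ and $f$ have exactly two crossings, both in the interior of $e^g$.

Since only one end of $e^f$ is in the interior of $e^g$, the edges $e,f$ do not form a lens. Hence their two crossings have the same direction, say from below $e$ to above $e$. Let $a$ be the common end of $e$ and $f$, and let $x',x$ be the two crossings in their order along $f$ from $a$. Then $e^f=e[a,x]$. Let $J=e[x',x]$, and let $C$ be the simple closed curve $J\cup f[x',x]$.

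\sta{\label{separate} The two components of $e\setminus J$ lie in different regions of the complement of $C$, and $J\subseteq e^f$.}

Let $R^+$ and $R^-$ be the regions that contain the points just above and just below the interior of $J$, respectively. They are distinct by the Jordan curve theorem. At $x'$, the curve $C$ leaves $J$ upwards. Therefore $R^-$ contains both the component of $e\setminus J$ that ends at $x'$ and the arc $f[a,x']\setminus\{x'\}$, which reaches $x'$ from below. At $x$, the curve $C$ returns to $J$ from below, and so the component of $e\setminus J$ that ends at $x$ lies in $R^+$. Since $a\in R^-$, the vertex $a$ belongs to the component that ends at $x'$. Hence $J\subseteq e[a,x]$. This proves \eqref{separate}.

\sta{\label{threeg} $n_g\geq3$.}

The arc $J$ lies in the interior of $e^g$, so the ends of $e^g$ belong to different components of $e\setminus J$. They are also the ends of $g_e$. By \eqref{separate}, $g_e$ meets $C$. It does not meet $f[x',x]$, because $f[x',x]\subseteq f_e$ and $\gamma=0$. So $g$ crosses $e$ at a point of $J$, and this point lies on $e^f$. By Lemma \ref{lem:parity}(i), one end of $e^g$ lies in the interior of $e^f$. This end is another crossing of $g$ with $e^f$, since it is not in $J$. Thus $n_g\geq2$, and $n_g$ is odd. This proves \eqref{threeg}.

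\medskip
By \eqref{threeg} and Lemma \ref{lem:arcs}, we have $k(e,g)\geq e_f\cdot g\geq n_g\geq3$. So the conclusion holds with $f$ and $g$ exchanged.
\end{proof}

\section{Triples of edges}\label{sec:triples}

In this section, we bound the contribution of three edges to the sums in Theorem \ref{thm:average}. We use the following properties of $\varphi$, which are immediate from its definition:
\begin{itemize}
\item $\varphi$ is nondecreasing;
\item $\varphi(j+d)\leq\varphi(j)+\lceil d/2\rceil$ for all integers $j,d\geq0$; and
\item $\varphi(j-2)=\varphi(j)-1$ for all $j\geq3$.
\end{itemize}

Let $\Delta_e(f,g)$ be the change in the contribution of the pair $\{f,g\}$ to $\Phi$ when $D$ is replaced by $D_e$. Define $\Delta'_e(f,g)$ in the same way for $\Psi$. If $f,g$ are independent, both numbers equal $\delta_e(f,g)$. If $f,g$ are adjacent, then
\[
\Delta_e(f,g)=\varphi\bigl(k(f,g)+\delta_e(f,g)\bigr)-\varphi\bigl(k(f,g)\bigr),
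\qquad
\Delta'_e(f,g)=\tfrac13\delta_e(f,g).
\]
For three distinct edges, let
\begin{align*}
T(e,f,g)&=\Delta_e(f,g)+\Delta_f(e,g)+\Delta_g(e,f),\\
T'(e,f,g)&=\Delta'_e(f,g)+\Delta'_f(e,g)+\Delta'_g(e,f).
\end{align*}
Both are symmetric in their arguments. We treat the triples according to their number of adjacent pairs.

\begin{lem}\label{lem:one}
If at most one pair among $e,f,g$ is adjacent, then $T(e,f,g)\leq0$ and $T'(e,f,g)\leq0$.
\end{lem}
\begin{proof}
If no pair is adjacent, then all terms vanish by Lemma \ref{lem:count}(ii). Otherwise, assume that $e,f$ are adjacent. Then $\delta_g(e,f)=0$, and Lemma \ref{lem:count}(iii) gives
\[
T(e,f,g)=T'(e,f,g)=(e^f\cdot g-f_e\cdot g)+(f^e\cdot g-e_f\cdot g).
\]
This is at most zero, since $e^f\subseteq e_f$ and $f^e\subseteq f_e$.
\end{proof}

\begin{lem}\label{lem:two}
If exactly two pairs among $e,f,g$ are adjacent, then $T(e,f,g)\leq0$ and $T'(e,f,g)\leq0$.
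\end{lem}
\begin{proof}
Assume that $f$ and $g$ are independent, and define $\varepsilon,\gamma,n_f,n_g$ as in Section \ref{sec:parity}. Both parts of Lemma \ref{lem:parity} apply. Let
\[
\alpha=f_e\cdot g-\gamma,\qquad \beta=g_e\cdot f-\gamma,\qquad m_g=e_f\cdot g,\qquad m_f=e_g\cdot f.
\]
Then $\alpha,\beta\geq0$, $n_g\leq m_g\leq k(e,g)$, and $n_f\leq m_f\leq k(e,f)$. By Lemmas \ref{lem:arcs} and \ref{lem:count},
\begin{align*}
\delta_e(f,g)&=\varepsilon-\gamma-\alpha-\beta,\\
\delta_f(e,g)&=f^e\cdot g-e_f\cdot g\leq\gamma+\alpha-m_g,\\
\delta_g(e,f)&=g^e\cdot f-e_g\cdot f\leq\gamma+\beta-m_f.
\end{align*}

First we bound $T'$. The relations above give
\[
T'(e,f,g)\leq\varepsilon-\tfrac13(\gamma+n_f+n_g).
\]
If $\varepsilon=1$, then $\gamma+n_f+n_g$ is odd and at least two, so it is at least three. Hence $T'(e,f,g)\leq0$ for both values of $\varepsilon$.

To bound $T$, put
\begin{align*}
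\theta_g&=\varphi\bigl(k(e,g)+\gamma-m_g\bigr)-\varphi\bigl(k(e,g)\bigr),\\
\theta_f&=\varphi\bigl(k(e,f)+\gamma-m_f\bigr)-\varphi\bigl(k(e,f)\bigr).
\end{align*}
The function $\varphi$ is nondecreasing and grows by at most one at each step. Therefore $\Delta_f(e,g)\leq\alpha+\theta_g$ and $\Delta_g(e,f)\leq\beta+\theta_f$, and so
\[
T(e,f,g)\leq\varepsilon-\gamma+\theta_f+\theta_g.
\]
It remains to show:

\sta{\label{theta} $\theta_f+\theta_g\leq\gamma-\varepsilon$.}

Suppose first that $\gamma=0$. Then $\theta_f,\theta_g\leq0$, which is enough if $\varepsilon=0$. If $\varepsilon=1$, then by Lemma \ref{lem:three} we may assume that $k(e,f)\geq3$ and $m_f\geq2$. Now $\theta_f\leq-1$, as required.

Next, suppose that $\gamma$ is odd. For $h\in\{f,g\}$ we have $\theta_h\leq(\gamma+1)/2$, and $\theta_h\leq(\gamma-1)/2$ if $n_h\geq1$. If $\varepsilon=0$, then $n_f+n_g$ is odd, so at least one of $n_f,n_g$ is positive. If $\varepsilon=1$, then both are positive. In either case, $\theta_f+\theta_g\leq(\gamma+1)-(1+\varepsilon)=\gamma-\varepsilon$.

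Finally, suppose that $\gamma$ is even and positive. For $h\in\{f,g\}$ we have $\theta_h\leq\gamma/2$, and $\theta_h\leq\gamma/2-1$ if $n_h\geq2$. This is enough if $\varepsilon=0$. If $\varepsilon=1$, then $n_f$ and $n_g$ are positive with an odd sum, so one of them is at least two, and $\theta_f+\theta_g\leq\gamma-1$. This proves \eqref{theta}, and the lemma follows.
\end{proof}

The last case covers both triangles and three edges with a common end.

\begin{lem}\label{lem:all}
If $e,f,g$ are pairwise adjacent, then $T(e,f,g)\leq0$ and $T'(e,f,g)\leq0$.
\end{lem}
\begin{proof}
If none of $\delta_e(f,g)$, $\delta_f(e,g)$, $\delta_g(e,f)$ is positive, then the result follows because $\varphi$ is nondecreasing. So assume that $\delta_e(f,g)>0$. By Lemma \ref{lem:count}(iv), we have $\delta_e(f,g)=\varepsilon_e(f,g)=1$, and no crossing of $f$ and $g$ lies on $f_e\cup g_e$.

\sta{\label{nochord} $\varepsilon_f(e,g)=\varepsilon_g(e,f)=0$.}

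Suppose that $\varepsilon_f(e,g)=1$. Lemma \ref{lem:parity}(i), applied to the rerouting along $f$, gives $f^e\cdot g\geq1$. Since $f^e\subseteq f_e$, some crossing of $f$ and $g$ lies on $f_e$, a contradiction. The same argument shows that $\varepsilon_g(e,f)=0$. This proves \eqref{nochord}.

\medskip
Since $\varepsilon_e(f,g)=1$ and $f_e\cdot g_e=0$, by Lemma \ref{lem:three} we may assume that $k(e,f)\geq3$ and $e_g\cdot f\geq2$. By \eqref{nochord} and Lemma \ref{lem:count}(iv),
\[
\delta_f(e,g)\leq0
\quad\text{and}\quad
\delta_g(e,f)\leq-\,e_g\cdot f\leq-2.
\]
Thus $\Delta_e(f,g)\leq1$, $\Delta_f(e,g)\leq0$ and $\Delta_g(e,f)\leq-1$, which gives $T(e,f,g)\leq0$. Also $T'(e,f,g)\leq\frac13(1+0-2)<0$.
\end{proof}

\section{Putting it all together}\label{sec:final}

We now combine the bounds of Section \ref{sec:triples} to obtain the two remaining theorems.

\begin{proof}[Proof of Theorem \ref{thm:average}]
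The first sum in the theorem is the sum of $\Delta_e(f,g)$ over all edges $e$ and all unordered pairs $\{f,g\}$ of distinct edges. The terms with $e\notin\{f,g\}$ group into the numbers $T(e,f,g)$, one for each unordered triple. These are at most zero by Lemmas \ref{lem:one}, \ref{lem:two} and \ref{lem:all}.

Consider the terms with $e\in\{f,g\}$. By Lemma \ref{lem:count}(i), an independent pair $\{f,g\}$ contributes zero, and an adjacent pair contributes $-2\varphi(k(f,g))\leq0$. This gives the first inequality.

The second sum splits in the same way. Each triple contributes $T'(e,f,g)\leq0$, each independent pair contributes zero, and each adjacent pair $\{f,g\}$ contributes $-\frac23k(f,g)$. The total is at most $-\frac23A(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $\Phi$ and $3\Psi$ take nonnegative integer values, so the following choices are possible. Let $D_1$ be a drawing of $G$ with $\Psi(D_1)$ minimum. Let $D_2$ be a drawing of $G$ with $\Phi(D_2)$ minimum and, subject to this, with $\Psi(D_2)$ minimum.

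If $A(D_1)>0$, then by the second inequality of Theorem \ref{thm:average} some edge $e$ satisfies $\Psi((D_1)_e)<\Psi(D_1)$, a contradiction. So $A(D_1)=0$, and $I(D_1)=\Psi(D_1)\leq\Psi(D)$.

By the choice of $D_2$, every edge $e$ satisfies $\Phi((D_2)_e)\geq\Phi(D_2)$. The first inequality of Theorem \ref{thm:average} now forces $\Phi((D_2)_e)=\Phi(D_2)$ for every $e$. If $A(D_2)>0$, then the second inequality gives an edge $e$ with $\Psi((D_2)_e)<\Psi(D_2)$, contrary to the choice of $D_2$. So $A(D_2)=0$, and $I(D_2)=\Phi(D_2)\leq\Phi(D)$.

Whichever of $D_1$ and $D_2$ has fewer crossings can be taken as $D'$.
\end{proof}

\end{document}
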